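# Removal of the laser linewidth limit on continuous variable entanglement from a nondegenerate optical parametric amplifier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that passive filters can cancel the effect of laser phase diffusion on the entanglement from a nondegenerate optical parametric amplifier (NOPA). Let $\delta$ be the ratio of the laser linewidth to the NOPA linewidth. Even with an error-free phase lock, the normalized correlation variance has a floor of order $\delta^{2/3}$ in addition to loss. We prove that no subthreshold pump waveform and no delay of the local oscillator lowers this floor below order $\delta^{4/3}$. A mode cleaner of matched linewidth in the local oscillator lowers it to at most $6\delta^2$ for $\delta\le0.05$. A filter that differentiates the pump removes it for every $\delta$, leaving only optical loss.

## 1. Introduction

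Einstein-Podolsky-Rosen (EPR) correlations between the quadratures of two optical beams are the resource for continuous variable teleportation, dense coding and measurement-based computation [1–3]. The performance of these protocols depends on how far the correlation variances lie below the quantum noise limit (QNL).

Ou et al. obtained 3.6 dB from a NOPA in 1992 [4]. In 2010 Wang et al. raised the output of one NOPA from 4 dB to 6 dB by cleaning its pump and tightening its phase locks [5]. Later experiments reached 8.1 dB with cascaded NOPAs [6], 8.4 dB with a single NOPA [7], and 10 dB with two degenerate amplifiers [8]. Single-mode squeezing has reached 15 dB with milliradian phase control [9]. Phase noise remains a main entry in the noise budget of a squeezer [10].

Part of this noise survives a perfect lock, because the squeezed quadrature of a cavity follows the pump phase with a lag. The resulting linewidth limit was studied by Drummond and Reid [11] and by Gea-Banacloche and Zubairy [12]. The closest remedy known to us is that of Predojević et al. [13], who delayed the local oscillator (LO) to compensate slow frequency fluctuations. Kumar and co-workers matched the LO to the squeezed mode of a traveling-wave amplifier by generating it through parametric amplification [14].

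Here we first prove a lower bound that covers every subthreshold pump waveform and every LO delay. We then pass this bound in two ways, using the same NOPA and no further nonlinear element. The first is a mode cleaner in the LO whose linewidth is set by the parametric gain. The second is a reflection cavity that enhances the phase noise of the pump. The latter builds on two known ideas: a detuning equal to the parametric rate decouples one quadrature [15], and a pump term in quadrature suppresses nonadiabatic transitions [16].

The work is theoretical. It improves the attainable limit set by laser phase noise and does not claim a new measured record.

## 2. Proposed setup

One laser, with normalized field $f=e^{i\theta(t)}$, supplies the LO. Its second harmonic $f^2$ supplies the pump. Time is measured in units of the amplitude decay time of the NOPA. Unless stated otherwise, $\theta$ is a Brownian motion with $(d\theta)^2=2\delta\,dt$. The laser line is then Lorentzian, and $\delta$ is the ratio of its full width to the full width $\Delta\nu$ of the NOPA.

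We use the standard model with a classical undepleted pump, equal decay rates and vacuum inputs [17]:

$$\dot a=-a-p\,b^\dagger+\sqrt2\,a_{\rm in},\qquad \dot b=-b-p\,a^\dagger+\sqrt2\,b_{\rm in}.\tag{1}$$

A constant pump reaches threshold at $|p|=1$. Each output goes to a balanced homodyne detector with LO field $u(t)$, as suggested in Ref. [5] for observing stronger entanglement.

The modes $c_1=i(a+b)/\sqrt2$ and $c_2=(a-b)/\sqrt2$ both obey $\dot c=-c+pc^\dagger+\sqrt2c_{\rm in}$. Their phase quadratures are $(X_a+X_b)/\sqrt2$ and $(Y_a-Y_b)/\sqrt2$, so the amplitude sum and the phase difference have the same spectrum. For a given laser record the equations are linear and the Wigner representation is exact. Each mode and its photocurrent are therefore described by

$$dz=(-z+p\bar z)\,dt+\sqrt2\,dW,\qquad dI={\rm Im}\big[\bar u(\sqrt2\,z\,dt-dW)\big],\tag{2}$$

where $W=W_1+iW_2$ consists of two unit Wiener processes independent of the laser. Let $S(\Omega)$ be the spectral density of the current divided by its QNL, $\langle|u|^2\rangle$.

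Intracavity loss acts as a beamsplitter after the NOPA for any $p(t)$. To see this, write $a_{\rm in}=\sqrt{\eta_e}\,a_c+\sqrt{1-\eta_e}\,a_l$, where $\eta_e$ is the escape efficiency and $a_c,a_l$ enter through the coupler and the loss. The output $\sqrt{2\eta_e}\,a-a_c$ equals $\sqrt{\eta_e}(\sqrt2a-a_{\rm in})$ plus an independent vacuum field. With total efficiency $\eta$, both normalized correlation variances are thus

$$V=1-\eta+\eta S,\tag{3}$$

and the inseparability criterion [18] reads $V<1$. A noiseless laser with $p=x\in(0,1)$ gives

$$S_0(\Omega)=\frac{(1-x)^2+\Omega^2}{(1+x)^2+\Omega^2}.\tag{4}$$

We compare three arrangements.

**A. Conventional.** The pump is any waveform with $\sup|p|<1$. It may depend on the whole laser record, so a pump mode cleaner is included. The LO is $u=f(t-\tau)$ with any delay $\tau$.

**B. Matched mode cleaner.** The pump is $p=xf^2$. The LO passes through a cavity of full linewidth $2x\Delta\nu$, so that $\dot u=2x(f-u)$.

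**C. Pump filter.** The LO is $u=f$. The field $(B/2)f^2$ is reflected from an undercoupled cavity with decay rate $B>2x$ and reflection coefficient $(s+2x)/(s+B)$, where $s$ is the Laplace variable. The pump is then

$$p=\frac{B}{s+B}\Big(x+\frac s2\Big)f^2 .\tag{5}$$

The *laser frame* means dividing $z$, $u$ and $dW$ by $f$, and $p$ by $f^2$. This leaves the statistics of $W$ unchanged. In that frame we write $z=X+iY$, and we put $\epsilon=1-x$. Stationary martingale increments are white noises whose intensities are their mean quadratic variation rates, and we use this fact to compute spectra.

## 3. Theoretical results and discussion

We begin with the error-free lock, $p=xf^2$ and $u=f$. This case is known [11,12] and is included for reference. In the laser frame the Itô equations are

$$\begin{aligned}dX&=-(1-x+\delta)X\,dt+Y\,d\theta+\sqrt2\,dW_1,\\ dY&=-(1+x+\delta)Y\,dt-X\,d\theta+\sqrt2\,dW_2 .\end{aligned}\tag{6}$$

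They give $\langle X^2\rangle=(1+x+2\delta)/(1-x^2+2\delta)$ and

$$S(\Omega)=\frac{(1-x-\delta)^2+\Omega^2+4\delta\langle X^2\rangle}{(1+x+\delta)^2+\Omega^2}.\tag{7}$$

For $\delta\ll\epsilon\ll1$ we have $S(0)\simeq\epsilon^2/4+\delta/\epsilon$, whose minimum is $\tfrac34(2\delta)^{2/3}$. The floor comes from the term $X\,d\theta$, which feeds the antisqueezed quadrature into the squeezed one.

Pump cleaning and delay matching cannot remove the floor.

**Theorem 1.** *In arrangement A, at every frequency,*

$$S(\Omega)\ge\frac34\,\frac{q}{1+q},\qquad q=\frac{\delta^{4/3}}{16^{1/3}}.\tag{8}$$

*Proof.* Fix the laser record and a real window $k(t)$ of compact support, and put $g=ku$. The operator $(1-d/dt)^{-1}$ has norm one on $L^2$, and $\sup|p|<1$. Hence

$$\dot y=y+p\bar y-2g\tag{9}$$

has a unique square-integrable solution. Equations (2) and (9) give

$$d\,{\rm Im}(\bar yz)=-2\,{\rm Im}(\bar gz)\,dt+\sqrt2\,{\rm Im}(\bar y\,dW).$$

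Integrating over all time yields $\int k\,dI=\int{\rm Im}(\bar v\,dW)$ with $v=y-g$. The conditional variance of the measurement is therefore $\|v\|^2$.

Equation (9) implies $\|\dot y-y+2g\|^2\le\|y\|^2$. In terms of Fourier transforms this says $\int G\,d\omega\le0$, where

$$G=\omega^2|\hat g+\hat v|^2-4\,{\rm Re}(\hat v\hat g^*)-4\omega\,{\rm Im}(\hat v\hat g^*).$$

For any $\mu>0$, completing the square in $\hat v$ gives

$$|\hat v|^2+\mu^2G\ge\Big(1-\frac{1+4\mu^4}{1+\mu^2\omega^2}\Big)|\hat g|^2 .$$

The LO has correlation function $e^{-\delta|t|}$ for every delay. Young's inequality then gives

$$\Big\langle\int\frac{|\hat g|^2}{1+\mu^2\omega^2}\frac{d\omega}{2\pi}\Big\rangle=\iint k(t)k(t')\frac{e^{-(\delta+1/\mu)|t-t'|}}{2\mu}\,dt\,dt'\le\frac{\|k\|^2}{1+\mu\delta}.$$

Thus $\langle\|v\|^2\rangle/\|k\|^2\ge(\mu\delta-4\mu^4)/(1+\mu\delta)$ for every window. The choice $\mu=(\delta/16)^{1/3}$ gives (8). ∎

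We next move the mode cleaner to the LO. With $s=i\Omega$, define

$$h=\frac{\delta}{2x+\delta},\qquad \lambda=1+3x+4\delta,\qquad \kappa=\frac{3\delta}{s+1+x+\delta},$$

$$\Pi=(s+1+x)(s+\lambda)+4x\delta,\qquad \alpha=2(s+\lambda)-\Pi .$$

**Theorem 2.** *In arrangement B, for all $0<x<1$ and $\delta>0$,*

$$S(\Omega)=\frac{T_1+16x^2\delta\,T_2}{(1-h)|\Pi|^2},\tag{10}$$

*where*

$$T_1=(1-h)|\alpha|^2+8x(1-h)\,{\rm Re}\Big[\bar\alpha\Big(\kappa+\frac h{1+h}\Big)\Big]+16x^2\Big[\frac{2h^2}{1+h}+2h\,{\rm Re}\,\kappa+|\kappa|^2\Big]$$

*and the nonnegative quantity $T_2$ satisfies*

$$\sqrt{T_2}\le\frac{(\sqrt{45}+5\sqrt h)\,h}{\sqrt\epsilon}+\sqrt{\frac h{1+x}} .\tag{11}$$

*In particular, if $\delta\le0.05$ and $x=1-2\delta$, then $S(0)\le6\delta^2$.*

For $\delta\le0.01$, the value $6\delta^2$ lies strictly below the bound (8).

*Proof.* We first find the moments of the LO. In the laser frame write $u=1-E+iF$. Since $u$ is a weighted average of unit phasors, $|u|\le1$, so $F^2\le2E-E^2$. The filter equation gives

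$$dE=[\delta-(2x+\delta)E]\,dt-F\,d\theta,\qquad \frac{d|u|^2}{dt}=4x(1-E-|u|^2).$$

Hence $\langle E\rangle=h$ and $\langle|u|^2\rangle=1-h$, so that $\langle E^2\rangle+\langle F^2\rangle=h$. Itô's formula for $E^n$ gives

$$\langle E^n\rangle=h\langle E^{n-1}\rangle+(n-1)h\langle E^{n-2}F^2\rangle\le(2n-1)h\langle E^{n-1}\rangle .$$

It follows that

$$\langle E^2\rangle=\frac{2h^2}{1+h},\quad \langle E^4\rangle\le70h^4,\quad\langle F^2\rangle\le h,\quad\langle F^4\rangle\le8h^2.\tag{12}$$

Now put

$$Q={\rm Im}(\bar uz)=(1-E)Y-FX,\qquad R=EY,\qquad dN=(1-E)\,dW_2-F\,dW_1 .$$

The current is $dI=\sqrt2Q\,dt-dN$. Since $Q$ is unchanged by a common rotation of $u$ and $z$, its equation has no $d\theta$ term. Its drift is

$$2x(Y-Q)-Q+x\,{\rm Im}(\bar u\bar z),\qquad\text{with}\quad {\rm Im}(\bar u\bar z)=Q-2(1-E)Y .$$

Therefore

$$dQ=[-(1+x)Q+2xR]\,dt+\sqrt2\,dN.\tag{13}$$

This identity is the reason for the matched linewidth. The antisqueezed quadrature no longer appears, and the remaining disturbance $R$ carries the small factor $E$.

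From Eq. (6), Itô's product rule and $FX=Y-R-Q$, we obtain

$$dR=(-\lambda R+3\delta Y-2\delta Q)\,dt-(EX+FY)\,d\theta+\sqrt2E\,dW_2.\tag{14}$$

Thus $Y,R,Q$ form a closed linear system with constant drift. Its poles are $-(1+x+\delta)$ and the roots of $\Pi$, so it is stable. Solving it shows that at frequency $\Omega$ the current is $\Pi^{-1}$ times the white noise

$$\alpha\,dN+4x(E+\kappa)\,dW_2-2\sqrt2\,x\,[(E+\kappa)X+FY]\,d\theta .$$

Its intensity gives Eq. (10), with

$$T_1=\big\langle|\alpha(1-E)+4x(E+\kappa)|^2+|\alpha|^2F^2\big\rangle,\qquad T_2=\big\langle|(E+\kappa)X+FY|^2\big\rangle .$$

The moments above give the stated form of $T_1$.

To bound $T_2$, condition on the laser record. The propagator of Eq. (2) has norm at most $e^{-\epsilon t}$, so the conditional covariance matrix of $(X,Y)$ is at most $1/\epsilon$. We decompose

$$(E+\kappa)X+FY=\big[(E+F^2+\kappa)X+EFY\big]+FQ .$$

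We have $(E+F^2)^2+E^2F^2\le E^2(9-4E)\le9E^2$ and $|\kappa|\le3h$. The mean square of the bracket is therefore at most $9\langle(E+h)^2\rangle/\epsilon\le45h^2/\epsilon$.

By Eq. (13), the conditional root mean square of $Q(t)$ is at most

$$\frac1{\sqrt{1+x}}+\frac{2x}{\sqrt\epsilon}\int_0^\infty e^{-(1+x)t'}E(t-t')\,dt'.$$

The Minkowski and Hölder inequalities, together with Eq. (12), then give

$$\langle F^2Q^2\rangle^{1/2}\le\sqrt{\frac h{1+x}}+\frac{560^{1/4}h^{3/2}}{\sqrt\epsilon}.$$

Since $560^{1/4}<5$, this proves (11).

Finally take $\Omega=0$, $x=1-2\delta$ and $\delta\le0.05$. Then

$$h<0.0271,\quad 4xh\le2\delta,\quad 4x\kappa\le6\delta,\quad \alpha=4\delta+4\delta^2\le4.2\delta,\quad \Pi=8-8\delta-4\delta^2\ge7.59 .$$

Here $T_1=\langle|\alpha u+4x(E+\kappa)|^2\rangle$, so $\sqrt{T_1}\le(4.2+\sqrt{68})\delta<12.5\delta$. Inequality (11) gives $4x\sqrt{\delta T_2}\le10.7\delta+2\delta$. The numerator of (10) is thus below $318\delta^2$ and its denominator is above 56, so $S(0)\le6\delta^2$. ∎

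The pump filter removes the remaining floor and does not require small $\delta$.

**Theorem 3.** *Let $0<x<1$ and $u=f$.*

*(i) Let $\theta$ be any phase history with bounded derivative, and let $p=(x+\frac12\frac d{dt})f^2$. Then the current has exactly the statistics obtained with a noiseless laser. In particular $S=S_0$ at all frequencies.*

*(ii) Let $\theta$ be Brownian with any $\delta>0$, and use the passive filter (5). There are constants $B_0$ and $C$, depending only on $x$ and $\delta$, such that for $B\ge B_0$ a stationary state exists and*

$$\sup_\Omega\big|\sqrt{S(\Omega)}-\sqrt{S_0(\Omega)}\big|\le C/\sqrt B.\tag{15}$$

*Proof.* (i) In the laser frame $p=x+i\dot\theta$, and the rotation of the frame adds $-i\dot\theta z$ to the drift. Since $i(\bar z-z)=2Y$,

$$dX=[-(1-x)X+2\dot\theta Y]\,dt+\sqrt2\,dW_1,\qquad dY=-(1+x)Y\,dt+\sqrt2\,dW_2 .$$

The system is triangular and stable. Neither $Y$ nor $dI=\sqrt2Y\,dt-dW_2$ involves $\theta$. All the phase noise has been directed into the antisqueezed quadrature.

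(ii) Below, $C$ denotes constants independent of $B$, and $\circ$ denotes the Stratonovich product. In the laser frame the filter gives

$$p=x(1-\xi)+\tfrac12B\xi,\qquad d\xi=-B\xi\,dt+2i(1-\xi)\circ d\theta,\qquad|1-\xi|\le1 .$$

The Itô drift of $|\xi|^2$ is at most $-2B|\xi|^2+C$, and that of $|\xi|^4$ is at most $-4B|\xi|^4+C|\xi|^2$. Hence $\langle|\xi|^2\rangle\le C/B$ and $\langle|\xi|^4\rangle\le C/B^2$.

We first remove the large term $B\xi/2$. Let $J(\zeta)$ be the real-linear map $z\mapsto\zeta\bar z$, and put

$$P(\xi)=e^{J(\xi)/2},\qquad \tilde z=Pz=\tilde X+i\tilde Y .$$

The drift $-B\xi$ changes $P$ at the rate $-\frac12BPJ(\xi)$, which cancels the term $\frac12BJ(\xi)z$ in Eq. (2) exactly. Therefore

$$d\tilde z=P[-1+xJ(1-\xi)]P^{-1}\tilde z\,dt+K\tilde z\circ d\theta+\sqrt2P\,dW,\qquad K=(\partial P)P^{-1}-PiP^{-1},$$

where $\partial$ is the derivative in the direction $2i(1-\xi)$. Expanding the exponential gives

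$$(\partial P)P^{-1}=J(i)-J(i\xi)-\tfrac i2{\rm Re}\,\xi+O(|\xi|^2),\qquad PiP^{-1}=i-J(i\xi)+O(|\xi|^2).$$

So $K(0)$ maps $(\tilde X,\tilde Y)$ to $(2\tilde Y,0)$, and both $K(0)^2$ and $\partial K(0)$ vanish. The Itô correction $\delta(K^2+\partial K)$ is therefore zero at $\xi=0$. The Itô equation is

$$d\tilde z=A(\xi)\tilde z\,dt+K(\xi)\tilde z\,d\theta+\sqrt2P(\xi)\,dW,\qquad A(0)=-{\rm diag}(1-x,\,1+x).\tag{16}$$

The matrices $A,K,P,P^{-1}$ are smooth on the disc $|1-\xi|\le1$ and do not depend on $B$.

We next prove stability uniformly in $B$. Let $\mathcal L$ be the generator of $(\xi,\tilde z)$, and put

$$H=\tilde X^2+(1+48\delta/\epsilon)\tilde Y^2 .$$

At $\xi=0$ the drift contributes at most $-4\epsilon H^2$ to $\mathcal LH^2$. The phase noise contributes $4\delta\tilde Y^2\partial_{\tilde X}^2H^2\le48\delta\tilde Y^2H\le\epsilon H^2$. By smoothness of the coefficients,

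$$\mathcal LH^2\le(-3\epsilon+C_1|\xi|)H^2+CH,$$

where the last term comes from $W$ alone.

Set $\beta=C_1^2/(2\epsilon)$ and $m=1+\beta|\xi|^2/B$, so that $1\le m\le2$ for $B\ge4\beta$. Then

$$\mathcal L(mH^2)\le\big(-3\epsilon m+2C_1|\xi|-2\beta|\xi|^2+C\beta/B\big)H^2+CH .$$

We have $2C_1|\xi|-2\beta|\xi|^2\le\epsilon$. For $B$ large enough that $C\beta/B\le\epsilon$, it follows that

$$\mathcal L(mH^2)\le-\epsilon\,mH^2+CH .$$

Without $W$ the last term is absent, so the fourth moment of a homogeneous solution decays as $Ce^{-\epsilon t}$. With $W$, starting in the remote past gives a stationary solution with $\langle|\tilde z|^4\rangle\le C$.

It remains to estimate the current. By Eq. (16),

$$d\tilde Y=-(1+x)\tilde Y\,dt+\sqrt2\,dW_2+r_1\,dt+dM,\qquad Y=\tilde Y+r_2 .$$

Each $r_j$ is linear in $\tilde z$ with coefficients bounded by $C|\xi|$. The martingale $M$ has intensity at most $C\langle|\xi|^2(1+|\tilde z|^2)\rangle\le C/B$.

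For $t>0$, $\tilde z(t)$ is the homogeneous solution started from $\tilde z(0)$ plus a term whose mean vanishes given the laser record and the past of $W$. Hölder's inequality and the fourth-moment bounds therefore give

$$|\langle r_j(t)r_j(0)\rangle|\le (C/B)\,e^{-\epsilon t/4}.$$

Thus $r_1$, $r_2$ and $dM$ all have spectral densities at most $C/B$. They enter the current through bounded transfer functions, and without them the spectrum is $S_0$. The triangle inequality gives (15). ∎

Taking $x$ close to 1 and then $B$ large brings $V(0)$ arbitrarily close to $1-\eta$, even when the laser is broader than the NOPA. Equation (3) allows no smaller value, so the scheme is optimal in this limit. Theorem 1 does not apply to it, because the filtered pump exceeds the static threshold at times.

As an illustration we take the NOPA of Ref. [5], with $\Delta\nu=23.7$ MHz, escape efficiency 96.8%, $x=0.86$ and analysis frequency 2 MHz ($\Omega=0.169$). We assume the 99% detection efficiency envisaged there, so $\eta=0.958$. The matched mode cleaner then has a linewidth of 41 MHz. Reference [5] does not report its laser linewidth, so the two values below are examples. Each entry gives $S$, followed by the correlation below the QNL from Eq. (3).

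| Laser linewidth | Error-free lock, Eq. (7) | Matched mode cleaner, Eqs. (10), (11) | Pump filter, $B\to\infty$ |
|---|---|---|---|
| 95 kHz ($\delta=0.004$) | 0.0452; 10.7 dB | ≤ 0.0142; ≥ 12.5 dB | 0.0138; 12.6 dB |
| 0.95 MHz ($\delta=0.04$) | 0.261; 5.3 dB | ≤ 0.0208; ≥ 12.1 dB | 0.0138; 12.6 dB |

A matched delay [13] would also recover much of this difference at these losses. Linearizing Eq. (9) in the phase near threshold suggests an excess noise of about $\delta/3$ at $\tau=1/2$. This is only an estimate, and the proved limit on delay matching is Theorem 1. The advantage over a delay grows as the optical loss is reduced.

Several limitations remain. The filters cancel phase noise common to the pump and the LO, but not path fluctuations after the beams are split. The table therefore assumes milliradian locks as in Ref. [9], and the 1.8° reported in Ref. [5] would lower its entries. Electronic noise, laser intensity noise and the quantum noise of the pump are not included. The pump filter needs $(B/2x)^2$ times the usual incident pump power, and Eq. (1) applies only while $B$ is well below the free spectral range and the phase-matching bandwidth. The matched mode cleaner needs no extra pump power and transmits the fraction $1-h$ of the LO, so it is the more practical of the two.

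## 4. Conclusion

Laser phase diffusion need not limit the entanglement from a NOPA. Subthreshold pump cleaning, error-free locking and delay matching together leave a floor of at least order $\delta^{4/3}$. Two passive modifications go below it:

1. A mode cleaner of linewidth $2x\Delta\nu$ in the LO reduces the floor to at most $6\delta^2$ for $\delta\le0.05$.
2. A differentiating filter in the pump restores the noiseless correlation spectrum for any laser linewidth. The ideal filter does so exactly, and a single reflection cavity does so to any chosen accuracy.

Both leave the NOPA cavity and its crystal unchanged. An experimental test remains to be done.
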